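\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{array,enumitem,hyperref}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{note}{Note}
\newcommand{\up}{\operatorname{up}}

\title{Simple Proofs of Near Optimal Bounds for Directed Weighted\\
Replacement Paths in the CONGEST Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of all four parts of the main theorem of Manoharan and
Ramachandran on Replacement Paths (RPaths) and Second Simple Shortest Path
(2-SiSP) in directed weighted graphs in the CONGEST model. A single graph
construction gives the $\Omega(n/\log n)$ lower bound for exact computation and
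the $\Omega(\sqrt n/\log n+D)$ lower bound for approximation, both directly from
set disjointness. The exact algorithm is one all pairs shortest paths
computation followed by a convergecast. The $(1+\epsilon)$-approximation
algorithm is a deterministic reduction to $O(\log n)$ single source shortest
paths (SSSP) computations, and does not distinguish short detours from long
ones. This reduction also yields a stronger result: approximate RPaths can be
solved within the known round bounds for SSSP, up to a polylog factor. On
networks of small diameter this is $\tilde O(\sqrt n)$ rounds, which is near
optimal and improves on the previous $\tilde O(n^{2/3})$ bound.
\end{abstract}

\section{Introduction}

Suppose that a network carries traffic from a node $s$ to a node $t$ on a
shortest path $P_{st}$, and that one edge of this path may fail. The Replacement
Paths (RPaths) problem asks, for each possible failure, how long the best
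remaining route is. The Second Simple Shortest Path (2-SiSP) problem asks only
for the smallest of these lengths.

Manoharan and Ramachandran~\cite{mr} began the systematic study of both problems
in the CONGEST model. Their main theorem concerns directed weighted graphs. It
shows that exact answers take nearly linear time, while approximate answers can
be found in sublinear time when the diameter and the hop length of $P_{st}$ are
sublinear. Its four parts are proved by four separate arguments. In this paper we
derive the whole theorem from one lower bound graph and one monotone sequence of
single source distance functions.

\subsection{Preliminaries}

\noindent\textbf{The CONGEST Model.}
The input is a directed graph $G=(V,E)$ on $n$ nodes, and its underlying
undirected graph, assumed connected, is the communication network. In one round
every link carries $O(\log n)$ bits in each direction. Local computation is free,
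and each node initially knows its incident edges and their weights. We use the
standard fact that $M$ words can be broadcast, or $M$ global minima computed by a
pipelined convergecast, in $O(M+D)$ rounds, where $D$ is the diameter of the
network~\cite{peleg}.

\medskip\noindent\textbf{Notation.}
Weights lie in $\{0,1,\dots,W\}$ with $W=\mathrm{poly}(n)$. We write
$\delta_{uv}$ for the distance from $u$ to $v$ in $G$. The given shortest path is
$P_{st}=\langle s=v_0,\dots,v_h=t\rangle$, with edges $e_i=(v_{i-1},v_i)$. As
in~\cite{mr}, all nodes know $P_{st}$. A deleted edge, or an edge of weight
$\infty$, remains a communication link; it is represented by a polynomial weight
larger than every finite distance. Logarithms are to base 2, and $\tilde O$ hides
polylog factors.

\begin{note}\label{note:tools}
Besides broadcast and convergecast, we use three published results. The first
two are randomized, hold with high probability, and apply to directed graphs with
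polynomially bounded non-negative integer weights.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item All pairs shortest paths, where each $v$ learns $\delta_{uv}$ for all $u$,
takes $\tilde O(n)$ rounds~\cite{bn}. We write $APSP$ for the round complexity of
this problem on $n$-node networks.
\item Single source shortest paths, where each $v$ learns $\delta_{sv}$, takes
$\tilde O(\sqrt nD^{1/4}+D)$ rounds~\cite{cm}, and also
$\tilde O(\sqrt n+D+n^{2/5+o(1)}D^{2/5})$ rounds~\cite{cf,rozhon}. We write
$SSSP$ for the smaller of these two bounds.
\item If Alice and Bob each hold a subset of an $N$-element set, then deciding
with probability $2/3$ whether the subsets intersect takes $\Omega(N)$ bits of
communication, even with shared randomness~\cite{razborov}.
\end{enumerate}
\end{note}

\begin{definition}
\textbf{RPaths}: for each $1\le i\le h$, compute the distance $d(s,t,e_i)$ from
$s$ to $t$ in $G-e_i$.

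\textbf{2-SiSP}: compute the least weight $d_2(s,t)$ of a simple $s$-$t$ path
other than $P_{st}$.

An \textbf{$\alpha$-approximation} of a value $d$ is a value between $d$ and
$\alpha d$.
\end{definition}

Every simple $s$-$t$ path other than $P_{st}$ misses some $e_i$, so
$d_2(s,t)=\min_i d(s,t,e_i)$. It therefore suffices to give algorithms for
RPaths. Our lower bounds assume only that, with probability $2/3$, each required
value is output by some node and no node outputs an incorrect value.

\subsection{Our Results}

We give a new proof of the following theorem, which is Theorem~1 of~\cite{mr}.
Table~\ref{tab} compares the two proofs.

\begin{theorem}\label{thm:main}
The following hold for RPaths and for 2-SiSP in directed weighted graphs.
\begin{enumerate}[label=\Alph*.,itemsep=0pt]
\item Exact computation takes $\Omega(n/\log n)$ rounds, even for randomized
algorithms on networks of constant diameter.
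\item Exact computation is possible in $O(APSP)$ rounds, and so in $\tilde O(n)$
rounds with randomization.
\item For each constant $\epsilon>0$, a randomized algorithm finds a
$(1+\epsilon)$-approximation in
\[
\tilde O\Big(\sqrt{nh}+D+\min\big(n^{2/3},\,h^{2/5}n^{2/5+o(1)}D^{2/5}\big)\Big)
\quad\text{rounds.}
\]
\item For each constant $\alpha>1$, finding an $\alpha$-approximation takes
$\Omega(\sqrt n/\log n+D)$ rounds.
\end{enumerate}
\end{theorem}

\begin{table}[t]
\caption{Ingredients of the two proofs of Theorem~\ref{thm:main}.}\label{tab}
\centering
\begin{tabular}{|c|p{7.2cm}|p{6.3cm}|}\hline
\textbf{Part} & \textbf{Proof in~\cite{mr}} & \textbf{Proof here}\\ \hline\hline
A & Six vertex classes and a sink; case analysis of detours
  & Four vertex classes; one formula for the weight of a detour\\ \hline
B & Two SSSP computations, then APSP on an auxiliary graph with $2h$ new vertices
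  & APSP on $G$ with the edges of $P_{st}$ deleted\\ \hline
C & Sampling, a skeleton graph and hop-limited multi-source distances; for small
    $h$, the hopset-based multi-source algorithm of~\cite{mrmwc}
  & $O(\log n)$ SSSP computations, for every $h$\\ \hline
D & Three-copy reduction from subgraph connectivity, whose hardness is taken
    from~\cite{sarma}
  & The graph and the simulation used for A, with other parameters\\ \hline
\end{tabular}
\end{table}

Our proof of part~C gives the better bound $\tilde O(SSSP+h)$. One more step
removes the dependence on $h$ if the answers need not be collected at one node.
This step is not needed for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:extra}
For each constant $\epsilon>0$, a $(1+\epsilon)$-approximation of directed
weighted RPaths can be computed in $\tilde O(SSSP)$ rounds, with the value for
$e_i$ output at its endpoints. The same bound holds for 2-SiSP. It suffices that
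each node initially knows which of its incident edges lie on $P_{st}$.
\end{theorem}

This matches Theorem~\ref{thm:main}.D up to a polylog factor when
$\log n\le D\le n^{1/4-\Omega(1)}$ and when $D\ge n^{2/3}$.

\subsection{Prior Work}

The closest work after~\cite{mr} is by Chang, Chen, Dey, Mishra, Nguyen and
Sanchez~\cite{chang}. They obtain a $(1+\epsilon)$-approximation in
$\tilde O(n^{2/3}+D)$ rounds. Their algorithm treats short and long detours
separately, using a pruned BFS, sampled landmarks and a partition of $P_{st}$
into segments. Their bound improves part~C for large $h$ but does not imply it
for small $h$. They leave open the gap between $\tilde O(n^{2/3}+D)$ and
$\tilde\Omega(\sqrt n+D)$. By Theorem~\ref{thm:extra}, only the gap in the known
bounds for SSSP remains.

In the sequential setting, the description of replacement paths by detours is
classical~\cite{yen,rz}, and Gotthilf and Lewenstein~\cite{gl} solve RPaths by
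computing APSP after deleting the edges of $P_{st}$. Our proof of part~B follows
that approach. Bernstein~\cite{bernstein} approximates directed RPaths in near
linear time by repeatedly halving $P_{st}$ and ignoring small changes in
distances. McCauley, Moseley, Niaparast, Niaparast and Singh~\cite{mccauley} give
a recursion of this kind for offline incremental SSSP, and G\'orkiewicz and
Karczmarz~\cite{gk} independently obtained a similar result.
Algorithm~\ref{alg} below is a version of the recursion in~\cite{mccauley}, and
we keep their terms \emph{alive} and \emph{dead}. Our contribution to it is the
CONGEST implementation and the application to distributed RPaths.

\subsection{Our Techniques}

\noindent\textbf{CONGEST Lower Bounds.}
We let $P_{st}$ alternate between Alice's side and Bob's side, and we encode the
inputs in the weights of a fixed network. The parts of the construction are
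familiar. Weights that penalize long jumps along $P_{st}$ appear
in~\cite{ww,ar,mr}, and bipartite gadgets joined by a matching appear
in~\cite{fhw}. Long parallel paths under a low diameter overlay, and the
simulation with a moving cut, come from~\cite{pr,elkin,sarma}; a directed version
is in~\cite{mrmwc}. We prove the short form of the simulation that we need.

\medskip\noindent\textbf{CONGEST Algorithms.}
Delete the edges of $P_{st}$ and put them back one at a time, in order. The
distances from $s$ in these $h$ graphs determine all replacement path weights.
The distance to a fixed node only decreases, so after rounding it changes only
polylog many times. Each node therefore takes part in few subproblems on any
level of the recursion, and we solve a whole level with one SSSP computation. An
extra copy of the network keeps the diameter small, as in the lower bounds
of~\cite{mr}; here it also acts as a common source for the subproblems.

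We use SSSP as a black box. An ingredient of this kind is needed in any proof of
part~C, because for $h=1$ that part is a bound for approximating the $s$-$t$
distance in $G-e_1$. We cite no result on replacement paths or on multi-source
approximate distances, and no CONGEST lower bound, in any proof.

\subsubsection{Roadmap}
Section~\ref{sec:lb} proves parts A and D of Theorem~\ref{thm:main}.
Section~\ref{sec:ub} proves parts B and C, and then Theorem~\ref{thm:extra}.
Section~\ref{sec:end} lists open problems.

\section{Replacement Paths}

\subsection{Lower Bounds for Replacement Paths}\label{sec:lb}

Alice holds a set $A$ and Bob holds a set $B$, both subsets of
$\{1,\dots,r\}\times\{1,\dots,k\}$. We write $[\,\cdot\,]$ for the indicator of a
condition. The graph has the following parts.
\begin{itemize}[itemsep=0pt]
\item The path $P_{st}=\langle u_1,u_1',u_2,u_2',\dots,u_r,u_r'\rangle$, with all
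weights 0.
\item For each $1\le j\le k$, a \emph{wire}: a directed path from $x_j$ to
$x_j'$, with all weights 0. The wires are disjoint from each other and from
$P_{st}$.
\item For all $i$ and $j$, an edge $(u_i,x_j)$ of weight $r-i+[(i,j)\notin A]$
and an edge $(x_j',u_i')$ of weight $i-1+[(i,j)\notin B]$.
\end{itemize}
We may also subdivide edges of $P_{st}$, or add \emph{dead ends}, that is, new
nodes from which $t$ cannot be reached. Edges into dead ends have weight 1.
Neither operation changes the weights of the $s$-$t$ paths.

\begin{lemma}\label{lem:gap}
If $A\cap B\ne\emptyset$ then $d_2(s,t)=r-1$. Otherwise $d_2(s,t)\ge r$.
\end{lemma}
\begin{proof}
A simple $s$-$t$ path other than $P_{st}$ first leaves $P_{st}$ at some $u_i$,
crosses some wire $j$, and returns at some $u'_{i'}$. Since it is simple,
$i'\ge i$. This detour has weight
\[
(r-1)+(i'-i)+[(i,j)\notin A]+[(i',j)\notin B].
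\]
This is at least $r$ unless $i'=i$ and $(i,j)\in A\cap B$. In that case it is
$r-1$, and following $P_{st}$ from $u_i'$ to $t$ adds no weight.
\end{proof}

We give each node a \emph{position} in $\{0,\dots,\ell\}$, with all $u_i,x_j$ at
position 0 and all $u_i',x_j'$ at position $\ell$. Thus only the nodes at
position 0 see $A$, and only the nodes at position $\ell$ see $B$. A link is
\emph{long} if the positions of its ends differ by at least 2. Let $c$ be the
maximum, over all $p$, of the number of long links joining a position $\le p$ to
a position $>p$.

\begin{lemma}\label{lem:sim}
Suppose that a $T$-round algorithm solves RPaths or 2-SiSP on these graphs,
either exactly or, when $r=1$, within a factor $\alpha$. If $T<\ell/2$, then
Alice and Bob can decide whether $A\cap B=\emptyset$ using $O(cT\log n)+2$ bits.
\end{lemma}
\begin{proof}
The players use shared randomness for the coins of the nodes, and maintain this
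invariant: after round $\tau$, Alice knows the state of every node at a position
$<\ell-\tau$, and Bob knows the state of every node at a position $>\tau$. It
holds for $\tau=0$.

Let $\tau<T$. Alice needs the messages that nodes at positions $\le\ell-\tau-2$
receive in round $\tau+1$. She can compute all of them except those sent from
positions $\ge\ell-\tau$. These use long links that pass over position
$\ell-\tau-1$, so there are at most $c$ of them. Bob knows the states of their
senders, because $\ell-\tau>\tau$, and he sends her these messages.
Symmetrically, Alice sends Bob at most $c$ messages.

Since $T<\ell-T$, the final state of each node is known to at least one player.
With one bit each, they find out whether some node has output a value below $r$.
By Lemma~\ref{lem:gap}, this happens exactly when $A\cap B\neq\emptyset$. For
$r=1$ this includes approximate outputs, since an $\alpha$-approximation of 0
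is~0.
\end{proof}

\subsubsection{Exact Directed Weighted Replacement Paths}

\begin{proof}[Proof of Theorem~\ref{thm:main}.A]
Take $r=k=\lfloor n/4\rfloor$ and $\ell=n$, and let each wire be a single edge.
Attach the at most three remaining nodes to $s$ as dead ends at position 0. Every
node is within three links of $s$, so $D\le 6$. The long links are the wires and
the edges of $P_{st}$, so $c<3k$. By Lemma~\ref{lem:sim} and
Note~\ref{note:tools}(iii), either $T\ge n/2$ or $kT\log n=\Omega(k^2)$. In both
cases $T=\Omega(n/\log n)$.
\end{proof}

\subsubsection{Approximate Directed Weighted Replacement Paths}

\begin{proof}[Proof of Theorem~\ref{thm:main}.D]
For large $n$ and any $\Delta$ with $\log n\le\Delta\le n$, we build $n$-node
instances of diameter $\Theta(\Delta)$ that require
$\Omega(\sqrt n/\log n+\Delta)$ rounds. Take $r=1$, and let each wire have one
node at each position $0,1,\dots,\ell$, in this order.

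\smallskip\noindent\emph{Case 1: $\Delta\le\sqrt n/\log n$.}
Let $\ell=\lceil\sqrt n/\log n\rceil$ and
$k=\lfloor n/(4\ell)\rfloor=\Theta(\sqrt n\log n)$. At each position $p$ add a
dead end $z_p$, with an incoming edge from every wire node at that position. Add
an edge $(z_p,z_{p+2^m})$ whenever $2^m$ divides $p$ and $p+2^m\le\ell$.
Repeatedly clearing the lowest set bit of $p$ leads from $z_p$ to $z_0$ over
$O(\log n)$ links, so the diameter is $O(\log n)$. For each $m$, the links of
span $2^m$ cover non-overlapping intervals, and the only other long link is
$(s,t)$. Hence $c=O(\log n)$. By Lemma~\ref{lem:sim}, either $T\ge\ell/2$ or
$T\log^2n=\Omega(k)$. In both cases $T=\Omega(\sqrt n/\log n)$.

\smallskip\noindent\emph{Case 2: $\Delta>\sqrt n/\log n$.}
Let $k$ be a constant so large that two bits do not suffice for disjointness on
$k$ elements, and let $\ell=\lfloor\Delta/(4k)\rfloor$. Subdivide the edge
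$(s,t)$ so that $P_{st}$ also has one node at each position. The diameter is
$O(\ell)$ and $c=0$, so Lemma~\ref{lem:sim} forces $T\ge\ell/2=\Omega(\Delta)$.

\smallskip
Both constructions use at most $n/2+O(1)$ nodes. To reach $n$ nodes and diameter
$\Theta(\Delta)$, attach to $s$ a path of $\lfloor\Delta/4\rfloor$ dead ends and
as many dead end leaves as needed, all at position 0. This does not change $c$.
\end{proof}

\begin{note}
Zero weights are not essential. Replace each weight $w$ by $Mw+1$, where
$M=\lceil\alpha\rceil n$ (with $\alpha=1$ for part~A). Then $P_{st}$ is still a
shortest path, and the two cases of Lemma~\ref{lem:gap} become
$d_2(s,t)<M(r-1)+n$ and $d_2(s,t)\ge Mr$. The proofs go through with the
threshold $Mr$ in place of $r$.
\end{note}

\subsection{Upper Bounds for Replacement Paths}\label{sec:ub}

For $1\le i\le h$, let $G_i$ be $G$ with the edges $e_i,\dots,e_h$ deleted, and
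let $f_i(x)$ be the distance from $s$ to $x$ in $G_i$. Then
$G_1\subseteq\dots\subseteq G_h$, so $f_1(x)\ge\dots\ge f_h(x)$. We write
$d^-(u,v)$ for the distance from $u$ to $v$ in $G_1$.

\begin{lemma}\label{lem:formula}
For $1\le i\le h$ and $x\in V$,
\begin{align}
d(s,t,e_i)&=\min_{b\ge i}\big(f_i(v_b)+\delta_{v_bt}\big),\label{eq:one}\\
f_i(x)&=\min_{a<i}\big(\delta_{sv_a}+d^-(v_a,x)\big).\label{eq:two}
\end{align}
\end{lemma}
\begin{proof}
Subpaths of $P_{st}$ are shortest paths, so each finite term in~\eqref{eq:one} is
the weight of an $s$-$t$ walk in $G-e_i$. Conversely, cut any $s$-$t$ path in
$G-e_i$ at its first vertex $v_b$ with $b\ge i$. The first piece lies in $G_i$,
and the second has weight at least $\delta_{v_bt}$.

Likewise, each finite term in~\eqref{eq:two} is the weight of an $s$-$x$ walk in
$G_i$. Conversely, cut any $s$-$x$ path in $G_i$ at its last vertex $v_a$ with
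$a<i$. The first piece has weight at least $\delta_{sv_a}$, and the second lies
in $G_1$.
\end{proof}

Both algorithms for Theorem~\ref{thm:main} begin by broadcasting the $h$ weights
on $P_{st}$. Both end by computing the $h$ minima in~\eqref{eq:one} with a
pipelined convergecast and broadcasting them. These steps take $O(h+D)$ rounds.
What remains is for each $v_b$ to learn the values $f_i(v_b)$, exactly or
approximately.

\subsubsection{Exact Directed Weighted Replacement Paths}

\begin{proof}[Proof of Theorem~\ref{thm:main}.B]
Run APSP on $G_1$. Each $v_b$ then obtains all the values $f_i(v_b)$ locally
from~\eqref{eq:two}. The total is $APSP+O(n)$ rounds. This is $O(APSP)$ because
$APSP=\Omega(n)$: in a star with one edge leaving the center and $n-2$ entering
edges of arbitrary weights in $\{1,\dots,n\}$, the head of the leaving edge must
learn $(n-2)\log n$ bits over one link.
\end{proof}

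\subsubsection{Approximate Directed Weighted Replacement Paths}

Assume $\epsilon\le1$. Let $L=\lceil\log(h+1)\rceil$, $H=2^L$ and
$\eta=\epsilon/(2L)$, so that $(1+\eta)^L\le1+\epsilon$. We extend the sequence
$f_i$ to $0\le i\le H$, keeping it non-increasing. For $h<i<H$ let $G_i=G$, and
define $f_i$ as before. Let $f_0(s)=0$, let $f_0(x)=\infty$ for $x\ne s$, and let
$f_H(x)=0$ for all $x$.

Our estimates $F_i(x)$ of $f_i(x)$ take values in the set
\[
\Gamma=\{0,\infty\}\cup\{\lfloor(1+\eta)^m\rfloor : m=0,1,2,\dots\}.
\]
Let $\up(z)$ be the least element of $\Gamma$ that is at least $z$. If $z$ is a
non-negative integer or $\infty$, then $z\le\up(z)\le(1+\eta)z$.
Algorithm~\ref{alg} fills in the estimates by repeated halving.

\begin{algorithm}[ht]
\caption{Approximating $f_1,\dots,f_h$}\label{alg}
\begin{algorithmic}[1]
\State $F_0\gets f_0$ and $F_H\gets f_H$.
\For{phase $j=1,\dots,L$, with $q=H/2^j$,}
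  \ForAll{odd multiples $i$ of $q$ with $0<i<H$, in parallel,}
    \State Call $x$ \emph{dead at $i$} if $F_{i-q}(x)=F_{i+q}(x)$, and
           \emph{alive at $i$} otherwise.
    \State For dead $x$, set $F_i(x)\gets F_{i-q}(x)$.
    \State \parbox[t]{0.85\linewidth}{For alive $x$, let $g_i(x)$ be the minimum
           of $F_i(y)+w(Q)$ over all dead $y$ and all $y$-$x$ paths $Q$ in $G_i$
           whose other vertices are alive.\strut}\label{line:g}
    \State For alive $x$, set
           $F_i(x)\gets\operatorname{median}\big(F_{i-q}(x),\ \up(g_i(x)),\ F_{i+q}(x)\big)$.
  \EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:correct}
After phase $j$, the estimates computed so far at each node $x$ lie in $\Gamma$,
are non-increasing in $i$, and satisfy $f_i(x)\le F_i(x)\le(1+\eta)^jf_i(x)$.
\end{lemma}
\begin{proof}
We use induction on $j$; the claim holds for $j=0$. Each new estimate is in
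$\Gamma$ and lies between $F_{i+q}(x)$ and $F_{i-q}(x)$, which preserves
monotonicity. Put $\lambda=(1+\eta)^{j-1}$. For every $x$,
\begin{equation}\label{eq:sandwich}
F_{i-q}(x)\ge f_{i-q}(x)\ge f_i(x)
\qquad\text{and}\qquad
F_{i+q}(x)\le\lambda f_{i+q}(x)\le\lambda f_i(x).
\end{equation}
So every dead $y$ satisfies $f_i(y)\le F_i(y)\le\lambda f_i(y)$.

Now let $x$ be alive. The triangle inequality gives $g_i(x)\ge f_i(x)$. Suppose
that $f_i(x)$ is finite. The node $s$ is dead, since all its estimates are 0, so
a shortest $s$-$x$ path in $G_i$ has a last dead vertex $y$. Hence
\[
g_i(x)\le\lambda f_i(y)+\big(f_i(x)-f_i(y)\big)\le\lambda f_i(x).
\]
Thus $f_i(x)\le\up(g_i(x))\le(1+\eta)\lambda f_i(x)$, which also holds when
$f_i(x)=\infty$. By this and~\eqref{eq:sandwich}, two of the three arguments of
the median are at least $f_i(x)$, and two are at most $(1+\eta)\lambda f_i(x)$.
The median therefore satisfies both bounds.
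\end{proof}

\begin{lemma}\label{lem:rounds}
Algorithm~\ref{alg} can be implemented in $\tilde O(SSSP)$ rounds, using one SSSP
computation per phase.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:correct}, every finite estimate is at most $2nW$. The estimates
at a node thus form a monotone list with at most
$K=O(\eta^{-1}\log(nW))=O(\epsilon^{-1}\log^2n)$ distinct values. A node is alive
at $i$ only if two consecutive entries of its current list differ, so \emph{in
each phase it is alive at fewer than $K$ indices}. At the start of a phase, each
node describes its list to its neighbors in $O(K)$ rounds, by sending each value
with the first index at which it occurs.

Only line~\ref{line:g} needs further communication. Form a graph $G'$ whose nodes
are those of $V$, together with a copy $x^i$ for each node $x$ and each index $i$
of this phase at which $x$ is alive. Its edges are:
\begin{itemize}[itemsep=0pt]
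\item both directions of every link of the network, with weight 0;
\item an edge $(x,x^i)$ for each copy, with weight the minimum of
$F_i(y)+w(y,x)$ over the edges $(y,x)$ of $G_i$ with $y$ dead at $i$ (this is
$\infty$ if there is no such edge);
\item an edge $(y^i,x^i)$ of weight $w(y,x)$ for each edge $(y,x)$ of $G_i$ with
both ends alive at $i$.
\end{itemize}
In $G'$, all of $V$ is at distance 0 from $s$, and a path that enters a copy with
index $i$ stays among such copies. So the distance from $s$ to $x^i$ is $g_i(x)$,
and one SSSP computation on $G'$ carries out line~\ref{line:g} for all $i$.

Node $x$ simulates itself and its copies, whose incident edges it knows from its
neighbors' lists. Each link of the network carries at most $K$ links of $G'$, so
a round of $G'$ costs $O(K)$ rounds. The graph $G'$ has at most $Kn$ nodes, which
can be counted and numbered along a BFS tree in $O(D)$ rounds. Its weights are
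polynomially bounded and its undirected diameter is at most $D+2$. By
Note~\ref{note:tools}(ii), each of the $L=O(\log n)$ phases takes
$\tilde O(SSSP)$ rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.C]
Run Algorithm~\ref{alg} and evaluate~\eqref{eq:one} with $F_i$ in place of $f_i$.
By Lemmas~\ref{lem:correct} and~\ref{lem:rounds}, this gives a
$(1+\epsilon)$-approximation in $\tilde O(SSSP+h)$ rounds. We have
$\sqrt nD^{1/4}\le n^{2/3}+D$, as seen by comparing $D$ with $n^{2/3}$, and
$\sqrt n+h\le2\sqrt{nh}$. Hence $SSSP+h$ is
$\tilde O\big(\sqrt{nh}+D+\min(n^{2/3},n^{2/5+o(1)}D^{2/5})\big)$, which is
within the stated bound.
\end{proof}

\subsubsection{Removing the Dependence on the Hop Length}

\begin{proof}[Proof of Theorem~\ref{thm:extra}]
We replace the opening and closing $O(h+D)$-round steps. Delete all edges outside
$P_{st}$ and run SSSP from $s$ twice, once with unit weights and once with the
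given weights. Then let $t$ broadcast $h$ and $\delta_{st}$. Now each $v_b$ knows
$b$ and $\delta_{v_bt}$, and we can run Algorithm~\ref{alg}.

Let $R_i=\min_{b\ge i}(F_i(v_b)+\delta_{v_bt})$, which is at most $3nW$ if it is
finite. For each of the $O(K)$ values $\gamma\in\Gamma$ up to $\up(3nW)$, let
$m_\gamma(b)$ be the least $i\in\{1,\dots,b\}$ with
$F_i(v_b)+\delta_{v_bt}\le\gamma$, or $\infty$ if there is none. Since $F_i(v_b)$
is non-increasing in $i$,
\[
R_i\le\gamma\quad\Longleftrightarrow\quad\min_{b\ge i}m_\gamma(b)\le i .
\]
For a fixed $\gamma$, one SSSP computation finds all these minima. Take the
network with zero weights in both directions, add a reversed zero-weight copy of
the path $\langle v_1,\dots,v_h\rangle$, and join each $v_b$ to its copy by an
edge of weight $m_\gamma(b)$. The distance from $s$ to the copy of $v_i$ is
$\min_{b\ge i}m_\gamma(b)$, and this graph is simulated as in
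Lemma~\ref{lem:rounds}.

Thus $v_i$ learns $\up(R_i)$ and passes it to $v_{i-1}$. This value approximates
$d(s,t,e_i)$ within a factor $(1+\eta)(1+\epsilon)\le1+2\epsilon$, so it suffices
to start with $\epsilon/2$. One further convergecast gives 2-SiSP.
\end{proof}

\section{Conclusion and Further Research}\label{sec:end}

All four bounds for directed weighted RPaths follow from set disjointness and
from shortest path computations by short arguments. Two questions are left open.
\begin{itemize}
\item Can approximate RPaths be solved in $\tilde O(\sqrt n+D)$ rounds for every
$D$? By our reduction, such a bound for directed SSSP would suffice.
\item Can exact RPaths be solved deterministically in $\tilde O(n)$ rounds? Our
algorithm is randomized only through its call to APSP.
\end{itemize}

\end{document}
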